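\documentclass{llncs}
\usepackage{amsmath}
\usepackage{cite}

\let\oldendproof\endproof
\def\endproof{\qed\oldendproof}

\begin{document}
\mainmatter
\title{Convex Tree Drawings from Minimum Cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\maketitle

\begin{abstract}
Carlson and Eppstein showed that a tree can be drawn with convex faces and the best possible angular resolution in linear time, whether or not its embedding is prescribed. We give a simpler proof. A minimum cut argument shows that a resolution is attainable exactly when every subtree satisfies one inequality, and variable elimination then produces the drawing. These two steps apply to all trees alike, and replace the separate bounds and constructions for rakes, triple rakes, and general trees.
\end{abstract}

\section{Introduction}

What prevents a tree from being drawn with wide angles, if all of its faces must be convex?

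To make the question precise, prolong each edge that ends at a leaf into a ray. A straight-line drawing has \emph{convex faces} if the result is free of crossings and cuts the plane into convex regions, one between each two consecutive leaves. Its \emph{angular resolution}~\cite{MP} is the smallest angle formed by two edges with a common endpoint. Carlson and Eppstein~\cite{CE} posed the following problem.

\begin{description}
\item[Optimal Convex Tree Drawing:]\hfil\\
Maximize the angular resolution over the drawings of a given $n$-vertex tree $T$ that have convex faces, and output a drawing attaining the maximum.
\end{description}

\noindent
They solved it in $O(n)$ time, both for \emph{plane} trees, in which the cyclic order of the edges at each vertex is prescribed, and for \emph{unembedded} trees, in which it is not. Their proof divides trees into paths, rakes, triple rakes, and all others, and in each class matches an upper bound with an explicit assignment of slopes. The last class also needs a construction for rakes that occur as subtrees, and two case analyses to leave enough room for the slopes. Kindermann et al.~\cite{KSSW} adapted this algorithm to grid drawings, losing a constant factor in resolution, and Eppstein and Wortman~\cite{EW} optimized a related class of drawings in cubic time using parametric shortest paths. We know of no other proof of the linear time bound.

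We prove both results of~\cite{CE}, including their formula for the optimum, without designing any drawing by hand. The angles of a drawing form a flow from vertices to faces, so the only obstructions are cuts. Our main observation (Lemma~\ref{lem:cut}) is that it suffices to check the cuts that come from subtrees. This gives the upper and lower bounds at once, and reduces finding the optimum to counting. Once the optimum is known, a routine elimination finds the slopes.

Several ingredients are borrowed. Treating angles as flows goes back to Tamassia~\cite{T}; see~\cite{MP,BT} for linear programs and flows applied to angular resolution. Difference constraints on edge directions appear in~\cite{EW}, and solving such constraints by elimination is standard~\cite{DMP}. The notions of fork and excess, and the alternating order that minimizes the number of forks, are from~\cite{CE}, whose upper bounds are in essence the necessity of our inequality. We assume no result of that paper.

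\section{Turns and Cuts}

At a vertex of degree two, convexity forces both angles to be $\pi$. A path is therefore drawn on a line, and in any other tree we may suppress the vertices of degree two and put them back along their edges at the end. From now on, each vertex $v$ is either a leaf or a \emph{node} of degree $d_v\ge3$, and there is at least one node. The resolution is then at most $2\pi/3$, so we consider only $0<\theta\le2\pi/3$, and we write $\tau=\pi-\theta$. Until Section~\ref{sec:free} the embedding is fixed.

We identify a face with the path joining its two leaves. A \emph{corner} is a pair of consecutive edges at a node; it belongs to one node and one face. Its \emph{turn} is $\pi$ minus its angle. We call $\theta$ \emph{feasible} if some drawing with convex faces has resolution at least $\theta$.

\begin{lemma}\label{lem:turns}
Numbers $t_c$ are the turns of a drawing with convex faces and resolution at least $\theta$ if and only if, for all corners $c$, nodes $v$, and faces $f$,
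\begin{equation}\label{eq:flow}
0\le t_c\le\tau,\qquad \sum_{c\text{ at }v}t_c=(d_v-2)\pi,\qquad \sum_{c\text{ in }f}t_c\le\pi .
\end{equation}
The edge lengths of such a drawing can be chosen freely.
\end{lemma}

\begin{proof}
The conditions say that the angles lie in $[\theta,\pi]$, that they sum to $2\pi$ at each node, and that each face turns by at most $\pi$, as the boundary of an unbounded convex region must. Conversely, draw $T$ with these angles and any lengths. Each face, with its end edges prolonged, bounds a convex region. Gluing these regions along the edges of $T$ gives a connected surface whose map to the plane is proper and, by the angle sums, a local homeomorphism. It is thus a covering of the plane, and hence a bijection.
\end{proof}

For a set $S$ of nodes, let $k_f(S)$ be the number of corners of face $f$ at nodes of $S$. These corners can take a total turn of at most $w(k_f(S))$, where $w(k)=\min(\pi,k\tau)$. Define the \emph{slack} of $S$ to be
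\[
\sigma(S)=\sum_f w(k_f(S))-\pi\sum_{v\in S}(d_v-2).
\]
Let $a(S)$ and $b(S)$ count the faces with $k_f(S)=1$ and $k_f(S)=2$, respectively. We call $S$ \emph{connected} if it is nonempty and induces a subtree. We will use two simple facts.
\begin{itemize}
\item[(A)] A connected set $S$ meets exactly $2+\sum_{v\in S}(d_v-2)$ faces, because the edges incident to $S$ form a tree with that many leaves.
\item[(B)] When $S$ grows, the term of a face that already meets $S$ and gains one corner rises by at most $w(2)-w(1)$, because $w$ is concave. The term of a face that already has two or more corners in $S$ rises by at most $\pi-w(2)$.
\end{itemize}

\begin{lemma}\label{lem:cut}
The value $\theta$ is feasible if and only if every connected set $S$ satisfies
\begin{equation}\label{eq:cut}
a(S)\,\theta+b(S)\max(0,2\theta-\pi)\le2\pi .
\end{equation}
\end{lemma}

\begin{proof}
Form a network with an arc of capacity $(d_v-2)\pi$ from a source to each node $v$, an arc of capacity $\tau$ from the node of each corner to its face, and an arc of capacity $\pi$ from each face to a sink. Solutions of~\eqref{eq:flow} are flows that saturate the source arcs. The cheapest cut having exactly the nodes of $S$ on its source side has capacity $\sigma(S)+\pi\sum_v(d_v-2)$. The maximum value of a flow equals the minimum capacity of a cut~\cite{FF}, so $\theta$ is feasible if and only if no set has negative slack.

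For connected $S$, fact (A) gives $\sigma(S)=2\pi-\sum_f\bigl(\pi-w(k_f(S))\bigr)$, summed over the faces that meet $S$. The summand is $\theta$ for one corner, $\max(0,2\theta-\pi)$ for two, and $0$ for more, since $3\tau\ge\pi$. Thus~\eqref{eq:cut} says that $\sigma(S)\ge0$. It remains to show that a set $S$ of negative slack with as few components as possible is connected.

Suppose it is not. If no face met two components, then $\sigma(S)$ would be the sum of their slacks, and one of these would be negative. So some face $f$ contains a path $v_0v_1\dots v_{m+1}$ whose ends lie in different components and whose nonempty interior $P=\{v_1,\dots,v_m\}$ avoids $S$. Let $g$ and $g'$ be the faces across the edges $v_0v_1$ and $v_mv_{m+1}$ from $f$. As all degrees are at least three, $g$ leaves the path at $v_1$ and $g'$ leaves it at $v_m$. Hence they are distinct, and each has just one corner in $P$. Both already meet $S$, and $f$ already has two corners in $S$. Put $D=\sum_{v\in P}(d_v-2)$. By (A), $P$ meets $D-1$ other faces, and the term of each can rise by at most $\pi$. By (B),
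\begin{align*}
\sigma(S\cup P)-\sigma(S)&\le\bigl(\pi-w(2)\bigr)+2\bigl(w(2)-w(1)\bigr)+(D-1)\pi-D\pi\\
&=w(2)-2w(1)\le0 .
\end{align*}
So $S\cup P$ has negative slack and fewer components, a contradiction.
\end{proof}

\section{Setting the Slopes}

Before finding the best $\theta$, we show that knowing it is enough.

\begin{lemma}\label{lem:solve}
Given a feasible $\theta$, a drawing with convex faces and resolution at least $\theta$ can be found in $O(n)$ time.
\end{lemma}

\begin{proof}
Hang $T$ from a leaf, and let a real variable $x_e$ stand for the direction of edge $e$, oriented away from that leaf. At a node with parent edge $e$ and child edges $e_1,\dots,e_k$ in counterclockwise order, write the turns as
\[
x_e-x_{e_1},\qquad \pi+x_{e_i}-x_{e_{i+1}}\quad(1\le i<k),\qquad x_{e_k}-x_e .
\]
These satisfy the equations in~\eqref{eq:flow}, and by working downward we can write any solution of the equations in this form. The sum of the turns in a face telescopes, leaving only its two leaf edges. So~\eqref{eq:flow} becomes a solvable system of inequalities $y-z\le\text{constant}$, each relating the two edges of a corner or the two leaf edges of a face.

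To \emph{eliminate} a variable $x$, replace the inequalities containing it by $y-z\le\alpha+\beta$, for all pairs $y-x\le\alpha$ and $x-z\le\beta$, and retain only the strongest inequality for each ordered pair of variables. The new system is solvable, and each of its solutions extends to $x$ because no lower bound on $x$ exceeds an upper bound. We eliminate all the variables and then assign their values in reverse order. We need only an order in which each elimination takes constant time.

Let a \emph{block} consist of one or more consecutive sibling edges and all edges below them. Its \emph{terminals} are the first and last of these siblings and its first and last leaf edges; no other edge of the block shares an inequality with an edge outside it. Starting from the leaf edges, assemble $T$ in $O(n)$ steps, each of which joins two adjacent blocks or adds an edge to the block formed by all edges below it. After each step, eliminate the variables of the new block that are not terminals, and at the end eliminate the rest. Each elimination involves only the surviving variables of one block, of which there are at most eight.
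\end{proof}

\section{Plane Trees}

We now find the largest $\theta$ that Lemma~\ref{lem:cut} allows. Call $T$ \emph{cubic} if all of its nodes have degree three. In this case we need to check only the whole tree.

\begin{lemma}\label{lem:cubic}
If $T$ is cubic and has $a$ faces with one corner and $b$ faces with two corners, then its optimal resolution is
\[
\min\Bigl(\frac{2\pi}{3},\ \frac{2\pi}{a},\ \frac{(2+b)\pi}{a+2b}\Bigr).
\]
For $a\ge4$ this equals $2\pi/a$.
\end{lemma}

\begin{proof}
A single node satisfies~\eqref{eq:cut}, since $3\theta\le2\pi$. Let $S$ be connected with at least two nodes, and add a node $v$ adjacent to some $u\in S$. One face at $v$ is new to $S$, and the other two contain the edge $uv$. As $u$ has degree three and has a neighbor in $S$, one of these two already has two corners in $S$. By (B), the slack rises by at most
\[
w(1)+\bigl(w(2)-w(1)\bigr)+\bigl(\pi-w(2)\bigr)-\pi=0 .
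\]
So it suffices to check~\eqref{eq:cut} for the set of all nodes, where it says that $a\theta\le2\pi$ and $a\theta+b(2\theta-\pi)\le2\pi$.
\end{proof}

In~\cite{CE}, a cubic tree is called a \emph{rake} if its nodes induce a path, and a \emph{triple rake} if they induce a tree with three leaves. The formulas derived there for these classes are instances of Lemma~\ref{lem:cubic}. In the terms of that paper, a rake with several nodes and $k$ double turns has $(a,b)=(2,k+2)$, and a triple rake with $s$ short paths and $d$ double turns has $(a,b)=(3,3-s+d)$.

If $T$ is not cubic, root it at any node $r$ of degree at least four. A node other than $r$ is \emph{light} if it has exactly two children, one a leaf and the other a leaf or light; otherwise it is \emph{heavy}. A \emph{fork} at $v$ consists of a leaf child of $v$ and the next leaf child of $v$, provided that no heavy child lies between them. The children of $r$ are ordered cyclically, so a lone leaf child of $r$ follows itself.

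\begin{lemma}\label{lem:forks}
If $T$ is not cubic and has $F$ forks, then its optimal resolution is $2\pi/F$.
\end{lemma}

\begin{proof}
The set $\{r\}$ forces $\theta\le\pi/2$, and in this range~\eqref{eq:cut} reads $a(S)\theta\le2\pi$. So we must show that the maximum of $a(S)$ over connected sets is $F$. Now $a(S)$ counts the corners at nodes of $S$ neither of whose edges leads to another node of $S$. If $r\notin S$, adding the path from $S$ to $r$ destroys at most two such corners, beside its first edge, and creates $d_r-2\ge2$ of them at $r$. We may thus assume that $r\in S$. Then $a(S)$ counts the pairs of consecutive siblings that lie outside $S$ and have their parent in $S$.

Let $h(v)$ be the largest number of such pairs for a connected set with topmost node $v$, and let $h=0$ at leaves. To obtain $h(v)$ we choose which children of $v$ to keep, always dropping the leaves. A kept child $u$ earns $h(u)$, and each pair of consecutive dropped children earns $1$. By induction, $h=1$ at light nodes, and $h\ge2$ at heavy nodes, since these have at least three children, or two children that are nodes, or a heavy child.

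Dropping a child creates at most two pairs, so we may keep all heavy children. They divide the other children into runs. In a run of $p$ leaves and $q$ light nodes, dropping $j$ light nodes earns at most
\[
q-j+\max(0,p+j-1)\le q+\max(0,p-1),
\]
and we attain the right side by dropping just those that lie between two leaves of the run. If $v=r$ has no heavy child, the one run is cyclic; the bound is then $q-j+(p+j)=q+p$, attained by dropping everything. In both cases a run earns $q$ plus its number of forks. Hence $h(v)$ is the sum of $h$ over the children of $v$ plus the number of forks at $v$, and $h(r)=F$.
\end{proof}

\begin{theorem}[Carlson and Eppstein]\label{thm:plane}
For any plane tree with $n$ vertices, a drawing with convex faces and optimal angular resolution can be computed in $O(n)$ time.
\end{theorem}

\begin{proof}
Paths and vertices of degree two were dealt with above. One traversal counts the corners of each face, or labels the nodes as light or heavy and counts the forks. Lemma~\ref{lem:cubic} or Lemma~\ref{lem:forks} then gives the optimal $\theta$, and Lemma~\ref{lem:solve} gives the drawing.
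\end{proof}

\section{Unembedded Trees}\label{sec:free}

When the embedding is free, it remains to minimize the counts in Lemmas~\ref{lem:cubic} and~\ref{lem:forks}. Root $T$ at a node $r$ of degree at least four if there is one. If $T$ is cubic but not a rake, root it at a node with no leaf neighbor, and define heavy nodes as before. Let $P_v$ and $N_v$ be the numbers of leaf children and heavy children of a node $v$; neither depends on the embedding. The \emph{total excess} of~\cite{CE} is
\[
E(T)=\max(0,P_r-N_r)+\sum_{v\ne r}\max(0,P_v-N_v-1).
\]
(Before vertices of degree two are suppressed, our leaf children and light children are the path and rake subtrees of that paper.)

\begin{theorem}[Carlson and Eppstein]
For any unembedded tree $T$ with $n$ vertices, a drawing with convex faces whose angular resolution is optimal over all embeddings can be computed in $O(n)$ time. Unless $T$ is a path, rake, or triple rake, this resolution is $2\pi/E(T)$.
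\end{theorem}

\begin{proof}
By Theorem~\ref{thm:plane} it suffices to find a best embedding in linear time and to evaluate it.

Suppose $T$ is not cubic. There are $\max(0,P_v-1)$ spaces between successive leaf children of $v$, or $P_r$ spaces at the root, and the forks are the spaces that hold no heavy child. At each node, put the heavy children into distinct spaces for as long as empty spaces remain. This leaves $E(T)$ forks, which is the minimum, and Lemma~\ref{lem:forks} applies.

Suppose $T$ is cubic, with more than one node. Then $a$ is the number of nodes adjacent to two leaves, whatever the embedding, so by Lemma~\ref{lem:cubic} we should minimize $b$. A face with two corners runs along an edge $uv$ between nodes that both have a leaf on that side of the edge. If $u$ or $v$ has no leaf or two leaves, the number of such faces along $uv$ does not depend on the embedding. If each has one leaf, there is no such face when the leaves are on opposite sides. We arrange this for all such edges by choosing the cyclic orders one node at a time, from the top down, starting at any node.

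Finally, if $T$ is cubic but is not a rake or triple rake, its nodes induce a tree with $a\ge4$ leaves, and the resolution is $2\pi/a$. The root contributes nothing to $E(T)$, and any other node contributes $1$ if both its children are leaves and $0$ otherwise. So $E(T)=a$.
\end{proof}

\section{Future Work}

Our proof obtains the slopes by solving a system of inequalities, where~\cite{CE} gives explicit rules for them. In return, it works with the set of all optimal angle assignments, namely the flows~\eqref{eq:flow} at the best value of $\theta$. This may help with a question raised in~\cite{CE}: how quickly can one maximize the sorted list of all angles lexicographically? For plane trees this asks for a lexicographically optimal flow in the network of Lemma~\ref{lem:cut}, and we do not know whether linear time suffices. It would also be interesting to find an analogue of Lemma~\ref{lem:cut} for graphs with one cycle.

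\raggedright
\end{document}
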